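# The Jeffrey–Kirwan formula from a tiling by products of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short topological proof of the Jeffrey–Kirwan formula for all intersection pairings on the moduli space of stable bundles of coprime rank and degree on a Riemann surface. The pairings are read off from a Weyl-alternating step function on the Cartan subalgebra. We show that such a function is determined by its fixed point data modulo derivatives, and we reproduce those data with weighted copies of $(\mathbb P^1)^{n-1}$. No moduli space of lower rank appears, and no wall-crossing term is evaluated.

## 1. Introduction

### 1.1 The theorem

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$. Let $n\ge 2$, and let $d$ be any integer prime to $n$. Let $M$ be the moduli space of stable bundles on $\Sigma$ of rank $n$, degree $d$ and fixed determinant, with universal bundle $\mathbb U$. Cohomology has complex coefficients.

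Put $K=SU(n)$, with Lie algebra $\mathfrak k$. Give $\mathfrak t=\{X\in\mathbb R^n:\sum X_i=0\}$ the standard inner product. The simple roots $e_1,\dots,e_{n-1}$ span the lattice $\Lambda=\mathfrak t\cap\mathbb Z^n$, and $X\mapsto e^{2\pi iX}$ identifies $\mathfrak t/\Lambda$ with the diagonal torus $T\subset K$. Write
$$Y_j=\langle e_j,X\rangle=X_j-X_{j+1},\qquad \mathcal D=\prod_{i<j}(X_i-X_j),\qquad n_+=\binom n2,\qquad \tilde c=\sum_j\Big\{\frac{-jd}{n}\Big\}e_j,$$
where braces denote the fractional part. Let $\operatorname{Res}=\operatorname{Res}_{Y_1=0}\cdots\operatorname{Res}_{Y_{n-1}=0}$. The rightmost residue is taken first, with the other variables fixed.

Let $\tau_r$ be the $r$-th elementary symmetric polynomial. The *normalized roots* of a vector bundle are its Chern roots minus their mean. Evaluating $\tau_r$ on them gives a class that depends only on the projectivized bundle. Let $\omega\in H^2(\Sigma)$ be the class of a point, and let $\theta^1,\dots,\theta^{2g}$ be an integral symplectic basis of $H^1(\Sigma)$, with $\theta^j\theta^{j+g}=\omega$. The Atiyah–Bott generators of $H^*(M)$ are defined by
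$$\tau_r(\mathbb U)=a_r+\sum_j b_r^j\,\theta^j+f_r\,\omega\qquad(2\le r\le n).\tag{1}$$

For complex parameters $\delta_r$, put $q=\tau_2+\sum_{r\ge3}\delta_r\tau_r$ and $f_q=f_2+\sum_{r\ge3}\delta_rf_r$. Let $\zeta^j\in H^1(T^{2g})\otimes\mathfrak t$ be the Maurer–Cartan form of the $j$-th factor. Orient $T^{2g}$ by the symplectic form $\sum_{j\le g}\langle\zeta^j,\zeta^{j+g}\rangle$, whose volume is $n^g$. For a polynomial $P=P(a_r,b_r^j)$, define
$$G_P(X)=\int_{T^{2g}}P\big(\tau_r(X),(d\tau_r)_X(\zeta^j)\big)\,\exp\Big(-\sum_{j=1}^g(\partial^2q)_X(\zeta^j,\zeta^{j+g})\Big).$$
This is a symmetric polynomial in $X$, because $S_n$ preserves the orientation of $T^{2g}$.

**Theorem** (Jeffrey–Kirwan [JK, Theorems 8.1 and 9.12]).
$$\int_M P\,e^{f_q}=\frac{(-1)^{n_+(g-1)}}{n}\operatorname{Res}\frac{e^{dq_X(\tilde c)}\,G_P(X)}{\mathcal D^{2g-2}\prod_{j=1}^{n-1}\big(1-e^{dq_X(e_j)}\big)}.\tag{2}$$

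Both sides are polynomial in the $\delta_r$, so (2) determines every intersection pairing on $M$.

Formula (2) is Theorem 9.12(a) of [JK]. There the factor $1/n$ appears as $1/n!$ times a sum of $(n-1)!$ terms, which are equal because $e^{2\pi i\tilde c}$ is central. Part (b) is the case with no $b_r^j$, where $G_P=n^gP\det(-\partial^2q)^g$. Theorem 8.1 is the case $q=\tau_2$, after substituting $-X$ for $X$.

In [JK], $\tilde c$ has coefficients $\{jd/n\}$. In our conventions this corresponds to degree $-d$, or equivalently to the dual universal bundle. Since $d$ may have either sign, both versions are covered.

### 1.2 Earlier proofs

Thaddeus [Th] computed the pairings in rank two, and Witten [Wi] predicted them in general as infinite series. The equivalence of his formulas with (2) involves no geometry. It rests on a summation theorem of Szenes [Sz] (see [JK, §§2, 10]), and is neither used nor reproved here.

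The following approaches treat all the generators.

- **Jeffrey and Kirwan [JK]** cross walls in a singular, noncompact extended moduli space. They identify the fixed loci on the walls in terms of lower-rank moduli spaces with noncentral holonomy, and carry the formula through an induction on the rank. The classes $f_r$ need a second pass, with explicit Bott–Shulman forms.
- **Meinrenken [Me]**, building on [AMW], proves Witten's series for all compact simple groups. He uses group-valued moment maps, higher quasi-Hamiltonian forms, twisted Duistermaat–Heckman distributions and a change of variables. Szenes's theorem is then needed to reach (2).
- **Teleman and Woodward [TW]** obtain Witten's formulas as a large-level limit of their index theorem on the moduli stack.
- **Bu [Bu]** derives residue formulas from Joyce's wall-crossing theory in vertex algebras.

Other methods [Li, MO, JS] compute subfamilies of the pairings. Szenes and Trapeznikova [ST] prove the parabolic Verlinde formula by matching wall-crossing terms and using affine Weyl antisymmetry. Moreira [Mo] shows that the same structures determine all the pairings recursively.

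Several of these works prove more than (2). The simplification claimed here concerns (2) only.

### 1.3 What is new

The proof is new, and it rests on two observations.

1. **A vanishing principle** (Proposition 2). The integrals over the quotients of a torus manifold form a step function. If this function is alternating and the fixed point contributions are derivatives, then it is zero. In rank two this says that an odd step function without jumps vanishes.
2. **A model** (§5). Tile $\mathfrak t$ by boxes, each the moment image of a copy of $(\mathbb P^1)^{n-1}$. With suitable weights, this model has the same fixed point data as the moduli problem, modulo derivatives. The denominator $\prod_j(1-e^{dq_X(e_j)})$ in (2) is what makes the contributions at each corner telescope.

Comparing the two step functions at one point gives (2). We never identify the spaces lying over the walls, and we never compute how the residue formula jumps. All the generators are treated at once, as characteristic classes of one topological bundle. The proof needs no equivariant symplectic form, explicit de Rham representatives, distributions, Fourier series, change of variables or moduli of parabolic bundles.

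Several ingredients are known.

- Lemma 1 is the wall-crossing formula of Guillemin–Kalkman [GK] and Martin [Ma], stated for abstract moment maps as in [GGK].
- Lemma 3 belongs to the theory of [Sz, BV].
- The use of a Thom form to avoid singularities comes from [JK, §5], and the neighbourhood in §4 from [Me, §3.2].
- Weyl antisymmetry is used to force vanishing in [TW, ST, Mo].
- Jeffrey and Song [JS] also cross walls without identifying the fixed loci.
- Meinrenken and Woodward [MW] compare moduli spaces for the three-holed sphere with toric varieties by cobordism.

Both lemmas are proved below. We assume only basic equivariant de Rham theory [GS], the Narasimhan–Seshadri description of $M$ (stated in §4), and the Weyl denominator and flag bundle formulas (stated in §6).

## 2. A vanishing principle

Let $S$ be a compact torus with an inner product on its Lie algebra $\mathfrak s$. Fix a finite spanning set of nonzero vectors in $\mathfrak s$, called *roots*. We identify a weight with the equivariant Euler class of the corresponding complex line. We write $\mathfrak s_y$ for the isotropy algebra of a point $y$.

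**Definition.** A *system* $(N,\mu,\alpha)$ consists of an oriented $S$-manifold $N$, a smooth invariant map $\mu:N\to\mathfrak s$, and a closed equivariant form $\alpha$, such that:

1. $\mu$ is proper on the support of $\alpha$;
2. each $\mathfrak s_y^\perp$ is spanned by roots, and the affine subspaces $\mu(y)+\mathfrak s_y^\perp$, for $y\in N$, form a locally finite set.

The manifold $N$ may be noncompact, with components of different dimensions. The subspaces in condition 2, other than $\mathfrak s$ itself, are called *flats*. Flats of codimension one are *walls*.

Suppose $\xi$ is a regular value of $\mu$ lying on no flat. Then $S$ acts on $\mu^{-1}(\xi)$ with finite stabilizers, and we put
$$I(\xi)=\int_{\mu^{-1}(\xi)/S}\alpha .$$
Orbifold integrals are divided by the order of the generic stabilizer. The quotient is oriented by
$$TN\cong T(\mu^{-1}(\xi)/S)\oplus(\mathfrak s\otimes\mathbb C),$$
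where the real part of $\mathfrak s\otimes\mathbb C$ is the normal direction to the level set and the imaginary part is the orbit direction. By Stokes' theorem, $I$ extends to a locally constant function on the complement of the flats. We call it the *step function* of the system.

By condition 2, $\mu$ is locally constant on the fixed set $N^S$. The *fixed point data* are the rational functions
$$h_\lambda=\int_{N^S\cap\mu^{-1}(\lambda)}\frac{\alpha}{\operatorname{Eu}}\qquad(\lambda\in\mathfrak s),$$
where $\operatorname{Eu}$ is the equivariant Euler class of the normal bundle.

**The system on a wall.** Let $W$ be a wall. Its normal direction is the Lie algebra of a circle $H\subset S$. Let $v$ generate the integral lattice of $H$. The torus $S'=S/H$ has Lie algebra $v^\perp$, which is spanned by the roots it contains. Identify $W$ with $v^\perp$ by orthogonal projection.

The function $\langle\mu,v\rangle$ takes only countably many values on $N^H$, so $N'=N^H\cap\mu^{-1}(W)$ is a union of components of $N^H$. Give its normal bundle $\nu$ the complex structure for which the weights $k_1,\dots,k_m$ of $H$ are positive, and orient $N'$ accordingly. Write $X=X'+xv$ with $X'\in v^\perp$. Then
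$$\operatorname{Eu}(\nu)=k_1\cdots k_m\,x^m+\text{lower powers of }x .$$
Let $\operatorname{res}_x$ denote the coefficient of $x^{-1}$ in the expansion at $x=\infty$, and put
$$\alpha'=\operatorname{res}_x\frac{\alpha|_{N'}}{\operatorname{Eu}(\nu)} .$$
Then $(N',\mu,\alpha')$ is a system for $S'$. Denote its step function by $I'$. Euler classes are multiplicative, and the Euler class of a fixed component inside $N'$ does not involve $x$. So the fixed point data of this system are
$$h'_\lambda=\operatorname{res}_xh_\lambda\qquad(\lambda\in W).\tag{3}$$

**Lemma 1.** *For almost every $p\in W$, and all small $\varepsilon>0$,*
$$I(p+\varepsilon v)-I(p-\varepsilon v)=I'(p).$$

*Proof.* By Sard's theorem we may assume that $\mu$ is transverse to the segment $p+[-\varepsilon,\varepsilon]v$ and to its endpoints. We may also assume that the segment meets no flat except $W$. Its preimage $C$ is then a manifold with boundary, on which $\alpha$ has compact support.

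Stabilizers in $C$ are finite outside $C^H=N'\cap\mu^{-1}(p)$. By invariance, $d\mu$ vanishes on $\nu$. Hence $p$ is a regular value of $\mu:N'\to W$, and $\nu$ restricts to the normal bundle of $C^H$ in $C$.

Remove from $C$ an invariant tubular neighbourhood $B$ of $C^H$. Stokes' theorem on the quotient gives
$$I(p+\varepsilon v)-I(p-\varepsilon v)=\int_{\partial B/S}\alpha .$$
Here $\partial B/S$ is oriented like the other two quotients, with the outward normal of $B$ in place of $v$. It therefore fibres over $C^H/S'$ with fibre the weighted projective space $\mathbb P(k_1,\dots,k_m)$, in its complex orientation.

On $B$ we may replace $\alpha$ by the pullback of its restriction to $C^H$. That restriction is a polynomial in $x$ with coefficients in $H^*_c(C^H/S')$. It remains to compare fibre integration with $\operatorname{res}_x(\,\cdot\,/\operatorname{Eu}(\nu))$ on powers of $x$. Both operations:

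- are linear over $H^*(C^H/S')$;
- kill the multiples of $\operatorname{Eu}(\nu)$, which vanishes on the sphere bundle;
- kill $1,x,\dots,x^{m-2}$;
- send $x^{m-1}$ to $1/(k_1\cdots k_m)$.

By division with remainder they agree. So the integral equals $\int_{C^H/S'}\alpha'=I'(p)$. ∎

Call a rational function on $\mathfrak s$ *exact* if it is a sum of partial derivatives of rational functions. If $\mathfrak s=0$, only $0$ is exact. Call $I$ *alternating* if $I\circ s_\gamma=-I$ almost everywhere for each root $\gamma$, where $s_\gamma$ is the reflection in $\gamma^\perp$.

**Proposition 2.** *If $I$ is alternating and every $h_\lambda$ is exact, then $I=0$.*

*Proof.* We use induction on $\dim S$. If $\dim S=0$, then $I=h_0=0$.

Otherwise, let $W$ be any wall. The reflection in a root parallel to $W$ preserves $W$ and fixes $v$. So $I'$ is alternating, by Lemma 1. The operation $\operatorname{res}_x$ kills derivatives in $x$ and commutes with derivatives in $X'$. So every $h'_\lambda$ is exact, by (3). By induction, $I'=0$.

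Thus $I$ does not jump across any wall, and so it is constant. An alternating constant is zero. ∎

## 3. Partial fractions

From now on $S$ is the quotient of $T$ by the centre of $K$, so that $\mathfrak s=\mathfrak t$, and the roots are those of $K$.

For $w\in S_n$, put $Y_j^w=\langle we_j,X\rangle=X_{w(j)}-X_{w(j+1)}$. Let $\operatorname{Res}_wh=\operatorname{Res}h(wX)$ be the iterated residue in these coordinates. It kills homogeneous functions of degree other than $1-n$, so it extends termwise to $\mathbb C[[\mathfrak t]][\mathcal D^{-1}]$.

**Lemma 3.** *Let $h$ be a rational function on $\mathfrak t$ with poles only on $\mathcal D=0$. Then, modulo exact functions,*
$$h\equiv\frac1n\sum_{w\in S_n}\frac{\operatorname{Res}_wh}{Y_1^w\cdots Y_{n-1}^w}.$$

*Proof.* We show that, for each $k$, the function $h$ is congruent to the sum of the terms with $w(n)=k$, without the factor $1/n$. Averaging over $k$ then gives the lemma. The claim is trivial for $n=1$, and by symmetry we may take $k=n$.

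Regard $h$ as a translation-invariant function of $X_1,\dots,X_n$. Partial fractions in $X_n$ express it as a combination of powers $(X_i-X_n)^m$, with $i<n$ and $m\in\mathbb Z$. The coefficients are functions of the same kind in $X_1,\dots,X_{n-1}$. The terms with $m\ne-1$ are exact, so
$$h\equiv\sum_{i<n}\frac{h^{(i)}}{X_i-X_n},\qquad h^{(i)}=\operatorname{Res}_{Y=0}h(X_1,\dots,X_{n-1},X_i-Y).$$
Apply the inductive claim to $h^{(i)}$, with last index $i$. An exact function of $X_1,\dots,X_{n-1}$ stays exact after division by $X_i-X_n$: replace $\partial_i$ by $\partial_i+\partial_n$. This proves the claim. ∎

## 4. The system attached to the moduli space

In §§4–6 we also allow $g=1$. That case will fix a sign.

### 4.1 Flat bundles

Remove an open disc from $\Sigma$, and choose a base point on the boundary circle. Flat $K$-bundles on the remaining surface, framed at the base point, are parametrized by their holonomies $A\in K^{2g}$. They form a $K$-equivariant family.

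A path in $U(n)$ from $1$ to the boundary holonomy trivializes such a bundle along the boundary, and so extends it over $\Sigma$. We orient the boundary so that, for a line bundle, the path $s\mapsto e^{2\pi iks}$, $0\le s\le 1$, gives degree $k$. For standard generators of the fundamental group, the boundary holonomy is
$$\Phi(A)=\prod_{j=1}^g[A_j,A_{j+g}].$$

Put $c=e^{2\pi id/n}\cdot 1$ and $Z=\Phi^{-1}(c)$. We use the following classical facts [NS, AB].

- For $g\ge1$, the element $c$ is a regular value of $\Phi$, and $K$ modulo its centre acts freely on $Z$.
- For $g\ge2$, we have $Z/K=M$. The pullback of $\mathbb P(\mathbb U)$ to $Z\times\Sigma$ is the tautological equivariant family of flat projective bundles.
- $M$ is connected. Its tangent space at $[A]$ is $H^1(\Sigma;\mathfrak k_{\operatorname{Ad}A})$, and the complex orientation is that of the symplectic cup product pairing.

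Orient $K^{2g}$ by the cup product pairing on its tangent space $H^1(\Sigma;\mathfrak k)$ at the identity.

### 4.2 The manifold

Let $\mathfrak p\subset\mathfrak k$ be the space of matrices with zero diagonal. Choose a ball $\mathfrak p_0\subset\mathfrak p$ about $0$ so small that $(t,u)\mapsto te^u$ is an open embedding $T\times\mathfrak p_0\to K$, and that every $ce^u$ with $u\in\mathfrak p_0$ is a regular value of $\Phi$. Define
$$N=\{(A,\xi,u)\in K^{2g}\times\mathfrak t\times\mathfrak p_0:\ \Phi(A)=c\,e^{2\pi i\xi}e^u\},\qquad\mu(A,\xi,u)=\xi .$$
This is a covering space of an open subset of $K^{2g}$, so it is an oriented manifold. The normalizer of $T$ acts on it by conjugation and preserves the orientation.

We check condition 2. Given $y=(A,\xi,u)$, take the finest partition of $\{1,\dots,n\}$ for which $u$ and all the $A_j$ are block diagonal. Then $\mathfrak s_y$ consists of the vectors that are constant on each block, so $\mathfrak s_y^\perp$ is spanned by roots. Every block of $\Phi(A)$ and of $e^u$ has determinant $1$. Hence
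$$\sum_{i\in J}(\xi_i+d/n)\in\mathbb Z\qquad\text{for each block }J.\tag{4}$$
The subspace $\mu(y)+\mathfrak s_y^\perp$ is determined by the partition and these integers, so the flats are locally finite. Since $d$ is prime to $n$, no flat of the form (4) meets $\Lambda$.

### 4.3 The form

The paths
$$s\mapsto e^{2\pi is(\xi+d/n)}e^{su}\tag{5}$$
extend the flat bundles to a vector bundle $\mathbb E$ on $N\times\Sigma$, equivariant for the normalizer of $T$. Applying (1) to $\mathbb E$ defines Weyl-invariant classes $a_r,b_r^j,f_r$ in $H_T^*(N)=H^*_S(N)$.

The locus $\xi=0$, $u=0$ is a copy of $Z$. There the path (5) is central, so these classes restrict to the pullbacks of the classes on $M$.

Let $\Theta$ be an equivariant Thom form on $\mathfrak p$ with compact support in $\mathfrak p_0$, for the orientation whose Euler class is $\mathcal D$. Choose forms representing the classes above, and let $\alpha$ be the component of
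$$P\,e^{f_q}\,u^*\Theta$$
of degree $\dim N-2(n-1)$, the dimension of the quotients. Then $(N,\mu,\alpha)$ is a system.

Its step function $I$ is alternating. Indeed, $w\in S_n$ identifies the oriented quotients at $\xi$ and $w\xi$, fixes $Pe^{f_q}$, and multiplies the Thom class by $\operatorname{sgn}w$.

### 4.4 The fixed point data

A point of $N$ is fixed exactly when $A\in T^{2g}$. In that case $u=0$, and $\xi$ lies in
$$L=\{\lambda\in\mathfrak t:\lambda_i+d/n\in\mathbb Z\text{ for all }i\}=\tilde c+\Lambda .$$
So over each $\lambda\in L$ there is one fixed component, $H^1(\Sigma;T)\cong T^{2g}$. Its normal bundle is the product bundle with fibre $(\mathfrak p\otimes\mathbb C)^g$, whose Euler class is $\big((-1)^{n_+}\mathcal D^2\big)^g$. The form $u^*\Theta$ restricts to $\mathcal D$.

On this component $\mathbb E$ is a sum of Poincaré line bundles of degrees $\lambda_i+d/n$. Its vector of normalized roots is
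$$X+\sum_j\zeta^j\theta^j+\lambda\,\omega .$$
(A common sign on the $\zeta^j$ would not affect integrals over the even-dimensional $T^{2g}$.) Taylor expansion at $X$ gives the restrictions
$$a_r=\tau_r(X),\qquad b_r^j=(d\tau_r)_X(\zeta^j),\qquad f_q=dq_X(\lambda)-\sum_{j\le g}(\partial^2q)_X(\zeta^j,\zeta^{j+g}).$$
Therefore $h_\lambda$ is the homogeneous component of degree $1-n$ of the series
$$F_\lambda(X)=(-1)^{n_+g}\,\frac{e^{dq_X(\lambda)}\,G_P(X)}{\mathcal D^{2g-1}}.\tag{6}$$
In particular $\operatorname{Res}_wh_\lambda=\operatorname{Res}_wF_\lambda$. For $\kappa\in\Lambda$ and $w\in S_n$, formula (6) gives
$$F_{\lambda+\kappa}=e^{dq_X(\kappa)}F_\lambda,\qquad F_{w\lambda}(wX)=\operatorname{sgn}(w)\,F_\lambda(X).\tag{7}$$

## 5. The tiling

The polynomial $q$ is symmetric, and $\tau_2=-\frac12\langle X,X\rangle$ on $\mathfrak t$. So for every root $\gamma$,
$$dq_X(\gamma)=-\langle\gamma,X\rangle\,(1+\text{terms of positive degree}).\tag{8}$$
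For $w\in S_n$ and $\lambda\in L$ we can therefore define the number
$$C_w(\lambda)=\frac1n\operatorname{Res}_w\frac{F_\lambda}{\prod_j\big(e^{dq_X(we_j)}-1\big)} .$$

For each pair $(w,\lambda)$ take a copy of $(\mathbb P^1)^{n-1}$, with $S$ acting on the $j$-th coordinate $z_j$ with weight $Y_j^w$. Give it the constant form $C_w(\lambda)$ and the map
$$\mu(z)=\lambda-\sum_j\frac{we_j}{1+|z_j|^2}.$$
The image of $\mu$ is the box $\lambda-\sum_j[0,1]\,we_j$. For each $w$ these boxes tile $\mathfrak t$. The disjoint union of all the copies is a system, which we call the *model*. Its flats are the affine spans of the proper faces of the boxes, and they are again of the form (4).

**The step function of the model.** Over an interior point of a box, the quotient is a single positively oriented point with trivial stabilizer. By (7), $C_w(w\lambda)=\operatorname{sgn}(w)\,C_1(\lambda)$. So the step function is
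$$I^{\rm mod}(\xi)=\sum_{w\in S_n}\operatorname{sgn}(w)\,C_1\big(\lceil w\xi\rceil\big),\tag{9}$$
where $\lceil\xi\rceil$ denotes the point of $L$ in $\xi+\sum_j(0,1)\,e_j$. This function is alternating.

**The fixed point data of the model.** Fix $w$ and $\lambda$. The boxes with a corner at $\lambda$ are those indexed by $\lambda+\sum_{j\in J}we_j$, for $J\subseteq\{1,\dots,n-1\}$. The fixed point over that corner has $z_j=0$ for $j\in J$ and $z_j=\infty$ otherwise. Its Euler class is $(-1)^{n-1-|J|}\prod_jY_j^w$. By (7),
$$\sum_J(-1)^{n-1-|J|}F_{\lambda+\sum_{j\in J}we_j}=F_\lambda\prod_j\big(e^{dq_X(we_j)}-1\big).$$
The product cancels the denominator in $C_w$. Summing over $w$, we get
$$h^{\rm mod}_\lambda=\frac1n\sum_{w\in S_n}\frac{\operatorname{Res}_wh_\lambda}{Y_1^w\cdots Y_{n-1}^w}.$$

By Lemma 3, $h_\lambda-h_\lambda^{\rm mod}$ is exact. Apply Proposition 2 to the disjoint union of $N$ and the model, with the form on the model negated. We conclude that
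$$I=I^{\rm mod}.\tag{10}$$
This holds in particular at every point of $\Lambda$, since no flat meets $\Lambda$.

## 6. Proof of the theorem

### 6.1 Evaluation at one point

Write $R(P)$ for the right side of (2). Both sides of (2) vanish on monomials of large degree, so we may let $P$ be a formal power series.

We evaluate (10) at the sum of the positive roots, $\sigma=(n-1,n-3,\dots,1-n)\in\Lambda$. The Weyl denominator formula and (8) give
$$\sum_{w\in S_n}\operatorname{sgn}(w)\,e^{dq_X(w\sigma)}=\prod_{\gamma>0}\big(e^{dq_X(\gamma)}-e^{-dq_X(\gamma)}\big)=\mathcal D\cdot U,\tag{11}$$
where $U$ is a symmetric power series with constant term $(-2)^{n_+}$. Substituting $a_r$ for $\tau_r(X)$, we also regard $U$ as an invertible power series in the $a_r$. Then $G_{PU}=U\,G_P$.

**The model side.** We have $\lceil w\sigma\rceil=\tilde c+w\sigma$. So (9), (7), (11) and (6) give
$$I^{\rm mod}(\sigma)=\frac1n\operatorname{Res}\frac{F_{\tilde c}\;\mathcal D\,U}{\prod_j\big(e^{dq_X(e_j)}-1\big)}=(-1)^{n_++n-1}R(PU).$$

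**The moduli side.** By the choice of $\mathfrak p_0$, the map $(\xi,u)$ is a submersion along $\mu^{-1}(\sigma)$. The Thom form therefore reduces $I(\sigma)$ to an integral over the quotient of the locus $\xi=\sigma$, $u=0$. This locus is another copy of $Z$.

On it, the path (5) differs from the path at $\xi=0$ by the loop $e^{2\pi is\sigma}$. Hence $\mathbb E$ is pulled back along the pinching map $\Sigma\to\Sigma\vee S^2$. The bundle on $\Sigma$ is the one at $\xi=0$, and the bundle on $S^2$ is a sum of line bundles with weights $X_i$ and degrees $\sigma_i$. So $a_r$ and $b_r^j$ are unchanged, while $f_q$ increases by $dq_X(\sigma)$. Thus
$$I(\sigma)=\int_{Z/S}P\,e^{f_q}\,e^{dq_X(\sigma)},$$
with $Pe^{f_q}$ pulled back from $Z/K$.

The map $Z/S\to Z/K$ is a bundle with fibre $K/T$. Up to the choice of orientation of $K/T$, integration over its fibres is given by the classical formula
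$$\varphi(X)\longmapsto\mathcal D^{-1}\sum_w\operatorname{sgn}(w)\,\varphi(wX),$$
with $\tau_r(X)$ read as $a_r$. By (11), it sends $e^{dq_X(\sigma)}$ to $U$. Hence $I(\sigma)=\pm\int_{Z/K}PU\,e^{f_q}$.

Equating the two sides and replacing $P$ by $P/U$, we obtain
$$\int_{Z/K}P\,e^{f_q}=\pm R(P).\tag{12}$$

### 6.2 The sign

At a point $A\in Z$ there is a splitting
$$T_AK^{2g}\cong T_{[A]}(Z/K)\oplus\mathfrak k\oplus\mathfrak k .\tag{13}$$
One copy of $\mathfrak k$ is the orbit direction, and $d\Phi$ identifies the other with $T_cK$. The orientation conventions for the torus quotient, the Thom form and the flag fibre involve only these two copies. The sign $(-1)^{n_++n-1}$ depends only on $n$. So there is an orientation of $\mathfrak k\oplus\mathfrak k$, independent of $g$, such that (12) holds with a plus sign when $Z/K$ is oriented by (13). It remains to show that this is the complex orientation of $M$.

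Take $g=1$, $P=1$ and $q=\tau_2$. Then $Z/K$ is a finite set and $G_P=n$, so
$$R(1)=\operatorname{Res}\frac{e^{-\langle\tilde c,X\rangle}}{\prod_j(1-e^{-Y_j})}=1 .$$
Hence some pair of matrices represents a positively oriented point of $Z/K$.

For $g\ge2$, let $A$ consist of this pair on the first handle and the identity on all the others. The commutator map has zero derivative at $(1,1)$, and conjugation fixes $(1,1)$. So both copies of $\mathfrak k$ in (13) come from the first handle. It follows that $T_{[A]}M=\mathfrak k^{2g-2}$, with the orientation given in §4.1 to the remaining factors of $K^{2g}$.

These tangent vectors are cohomology classes supported on the last $g-1$ handles, where the local system is trivial. Their orientation is therefore that of the cup product pairing, which is the complex orientation. Since $M$ is connected, the two orientations agree everywhere. This proves (2). ∎
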